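\documentclass[preprint,10pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Time Reversal and a Saddle-Node Bifurcation of Periodic Orbits for Delayed Positive Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzsv\'any and Vas proved that the equation
\[
\dot{x}(t)=-x(t)+f_{K}(x(t-1)),
\]
with a piecewise linear nondecreasing feedback $f_K$, has a saddle-node bifurcation of large-amplitude periodic orbits as $K$ increases. We give a short, self-contained proof of their theorem.

Read backwards in time, a solution of period $1+\sigma$ solves a negative feedback equation with delay $\sigma$. That equation forgets its initial data within half a period. This yields an explicit scalar bifurcation equation, and it also shows that no nearby periodic orbit is missed.
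\end{abstract}

\end{frontmatter}

\section{Introduction}

Periodic orbits of delay differential equations and their bifurcations have a large literature, to which the monographs \cite{Diekmann,HVL} and the survey \cite{Walther} are guides. For the scalar equation
\begin{equation}
\dot{x}(t)=-x(t)+f_{K}(x(t-1))\label{Eq}
\end{equation}
with monotone feedback, the most familiar source of periodic orbits is Hopf bifurcation from an equilibrium; see Krisztin, Walther and Wu \cite{KWW}. This note concerns orbits that are born in a pair, away from the equilibria.

Let $\eps>0$ and put $a=1+\eps$. For $K>a$, let $f_K$ be the odd function with
\[
f_K(x)=\begin{cases}
0, & 0\le x\le 1,\\
K(x-1)/\eps, & 1\le x\le a,\\
K, & x\ge a.
\end{cases}
\]
We call $(-a,-1)$ and $(1,a)$ the \emph{ramps}. As usual, $C=C([-1,0],\R)$ carries the maximum norm, and $x_t\in C$ is the segment $\theta\mapsto x(t+\theta)$. The orbit of a periodic solution $x$ is $\{x_t:t\in\R\}$.

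Each ramp contains one fixed point of $f_K$, and these two points $\chi_-<\chi_+$ give unstable equilibria. A periodic solution, or its orbit, has \emph{large amplitude} if the solution oscillates about both $\chi_-$ and $\chi_+$. Krisztin and Vas \cite{KV} found a pair of such orbits for a similar nonlinearity, and further results on them are in \cite{KV2,Vas}. The theorem below was conjectured in \cite{KV} and proved by Guzsv\'any and Vas \cite{GV} (journal version: Beretka and Vas \cite{BV}).

\begin{thm}\label{main}
If $\eps>0$ is small enough, then there exist $K^*\in(6.5,7)$, a large-amplitude periodic solution $p$ of \eqref{Eq} with $K=K^*$, an open set $B\subset C$ containing $p_0$, and $\delta>0$ with these properties.

(i) For $K^*-\delta<K<K^*$, no periodic orbit of \eqref{Eq} meets $B$.

(ii) For $K=K^*$, the orbit of $p$ is the only periodic orbit that meets $B$.

(iii) For $K^*<K<K^*+\delta$, exactly two periodic orbits meet $B$, and both have large amplitude.
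\end{thm}

We also recover the limit $K^*\to K_0$ as $\eps\to0^+$, where $K_0\approx 6.87$ is the only root in $(6.5,7)$ of the equation
\begin{equation}
(K-1)(K+1)^3=e(K^2-2K-1)^2\label{K0}
\end{equation}
from \cite{KV}.

Here is the plan. Section 2 reverses time and defines a function $\Phi$. Section 3 shows that the zeros of $\Phi$ give periodic solutions, and Section 4 finds a fold in the zero set. Section 5 proves that there are no further periodic solutions near $p$, and Section 6 concludes. The only outside tools are the implicit function theorem, continuous dependence of solutions on data and parameters, and the Jordan curve theorem.

The shape of the periodic solutions and the strategy of reducing to one scalar equation come from \cite{KV,GV}. In \cite{GV} the solution is assembled from ten pieces linked by eleven unknown parameters, and the derivatives of the resulting map are estimated in an appendix. Local uniqueness is obtained there by recovering all ten pieces in a nearby periodic solution, with the help of monotonicity and symmetry results from \cite{KV}. After time reversal, a single initial value problem replaces both the assembly and the recovery, and the symmetry is automatic. Moreover, the weighted derivative $e^{-t}\dot u(t)$ of the reversed solution $u$ is piecewise linear where we need it. This makes $\Phi$ and its decisive derivative short exact expressions.

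Several ingredients are known. Changing the delay by a multiple of the period is a classical device. Yanchuk and Perlikowski \cite{YP} use it to locate folds, and L\'opez-Nieto \cite{LN} uses it, with negative delays allowed, to describe the branches of periodic orbits for smooth, strictly monotone feedback. Flat parts of a nonlinearity have often served to make a periodic problem finite dimensional, for example in \cite{KS,Stoffer}. The planar projection in Section 5 is that of Mallet-Paret and Sell \cite{MPS}.

\section{The function $\Phi$}

Let $\sigma>0$. If $x$ has period $1+\sigma$, then $x(t-1)=x(t+\sigma)$. Hence such a function $x$ solves \eqref{Eq} if and only if $u(t)=x(-t)$ solves
\begin{equation}
\dot u(t)=u(t)-f_K(u(t-\sigma)).\label{Rev}
\end{equation}
We therefore look for solutions of \eqref{Rev} with period $1+\sigma$.

The relevant delays fill an interval of length $O(\eps)$, on which we use a stretched coordinate $s$. For $(s,K)$ in
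\[
Q=(0,6/5)\times(6.5,7)
\]
and small $\eps>0$, put
\[
\ell=\ln\frac{K-1}{K-a},\qquad m=\ln\frac{K+1}{K-1},\qquad \lambda=\frac{K\ell}{\eps},
\]
and define $\sigma$, $\beta$ and $\rho$ by
\begin{equation}
e^{\sigma}=\lambda+\frac{a}{K-1}\,e^{-s\ell},\qquad \beta=\lambda e^{-\sigma},\qquad \sigma=m+(1+\rho)\ell.\label{def}
\end{equation}
(The numbers $s\ell$, $\ell$ and $\rho\ell$ are the lengths $L_2$, $L_3$ and $L_4$ of \cite{GV}.) Then $0<\beta<1$ and
\begin{equation}
\partial_s\sigma=-(1-\beta)\ell<0.\label{sigmas}
\end{equation}
Finally, let
\[
\Phi(s,K,\eps)=\lambda\Bigl(2+\rho+s-\beta\bigl(s+\tfrac12\bigr)\Bigr)-e^{\sigma}-e^{(\sigma-1)/2}.
\]

\begin{prop}\label{limit}
The functions above extend analytically to a neighborhood of $\overline Q\times\{0\}$. At $\eps=0$,
\begin{equation}
\ell=0,\quad \sigma=m,\quad \lambda=\frac{K}{K-1},\quad \beta=\frac{K}{K+1},\quad \rho=\frac{K-4-2s}{2(K+1)},\label{values}
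\end{equation}
and $\Phi(s,K,0)=g(K)$, where
\[
g(K)=1-\frac{2K}{K^2-1}-\sqrt{\frac{K+1}{e(K-1)}}.
\]
\end{prop}

\begin{proof}
The analytic function $\ell=\eps/(K-1)+O(\eps^2)$ has a simple zero at $\eps=0$. So $\lambda$, $\sigma$ and $\beta$ are analytic and take the stated values. As $\sigma-m$ vanishes at $\eps=0$, the quotient $1+\rho=(\sigma-m)/\ell$ is analytic as well. Using $\eps=(K-1)(1-e^{-\ell})$, we can write the first equation of \eqref{def} as
\[
(K+1)e^{(1+\rho)\ell}=\frac{K\ell}{1-e^{-\ell}}+\bigl(K-(K-1)e^{-\ell}\bigr)e^{-s\ell}.
\]
The terms of first order in $\ell$ give $(K+1)(1+\rho)=K/2+(K-1)-s$ at $\eps=0$, which completes \eqref{values}. These values give $\rho+s-\beta(s+\frac12)=-2/(K+1)$, so
\[
\Phi(s,K,0)=\frac{2K^2}{K^2-1}-\frac{K+1}{K-1}-\sqrt{\frac{K+1}{e(K-1)}}=g(K).\qedhere
\]
\end{proof}

At $\eps=0$ we have $\rho>0$ on all of $\overline Q$. From now on we take $\eps>0$ so small that
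\begin{equation}
\rho>0\quad\text{and}\quad s\ell<m\qquad\text{for all }(s,K)\in Q.\label{small}
\end{equation}

\section{The zeros of $\Phi$ produce periodic solutions}

\begin{prop}\label{reverse}
For all small enough $\eps>0$ and all $(s,K)\in Q$, equation \eqref{Rev} with $\sigma=\sigma(s,K,\eps)$ has a periodic solution $u=u^{s,K}$, of minimal period $2\omega$, with the following properties.

(i) $u(0)=-a$, $\dot u(0)>0$, $u<-a$ on $[-\sigma,0)$, and $u(t+\omega)=-u(t)$ for all $t$.

(ii) Every solution $w$ of \eqref{Rev} with
\begin{equation}
w\le -a\ \text{ on }[-\sigma,0],\qquad w(0)=-a\label{init}
\end{equation}
agrees with $u$ on $[0,\infty)$.

(iii) $e^{\sigma-\omega}-e^{(\sigma-1)/2}=\Phi(s,K,\eps)$. In particular, $\omega$ is continuous in $(s,K)$, and $2\omega=1+\sigma$ if and only if $\Phi(s,K,\eps)=0$.
\end{prop}

\begin{proof}
Let $u$ be a solution of \eqref{Rev} whose initial function satisfies \eqref{init}. The delayed term equals $-K$ on $[0,\sigma]$, so the restriction of $u$ to $[0,\infty)$ does not depend on which initial function we take. This will give (ii).

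Put $t_1=\ell+m$ and $t_2=\sigma+\ell+s\ell$. By \eqref{def} and \eqref{small},
\[
0<\ell<t_1<\sigma<\sigma+\ell<t_2<\sigma+t_1,\qquad \sigma-t_1=\rho\ell.
\]
Consider the continuous function $v(t)=e^{-t}\dot u(t)/(K-a)$, $t\ge0$. Differentiation of \eqref{Rev} gives
\begin{equation}
\dot v(t)=\begin{cases}
-(\beta/\ell)\,v(t-\sigma) & \text{if $u(t-\sigma)$ lies in a ramp},\\
0 & \text{otherwise},
\end{cases}\label{v}
\end{equation}
for those $t>\sigma$ at which $u(t-\sigma)\notin\{\pm1,\pm a\}$.

\emph{1. The interval $[0,\sigma]$.} Here $u(t)=(K-a)e^t-K$ and $v=1$. In particular, $u(\ell)=-1$ and $u(t_1)=1$.

\emph{2. The interval $[\sigma,\sigma+t_1]$.} By Step 1 and \eqref{v}, $v$ falls linearly from $1$ to $1-\beta>0$ on $[\sigma,\sigma+\ell]$, and $v=1-\beta$ on $[\sigma+\ell,\sigma+t_1]$. Thus $\dot u>0$ on $[0,\sigma+t_1]$. On $[\sigma+\ell,\sigma+t_1]$ the delayed term vanishes, so
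\[
u(t)=\dot u(t)=(K-a)(1-\beta)e^t=ae^{t-t_2},
\]
where the last equality comes from \eqref{def}. Hence $u(t_2)=a$.

\emph{3. The interval $[\sigma+t_1,\sigma+t_2]$.} Its length is $(1+\rho+s)\ell=O(\eps)$, the value of $u$ at its left end is $ae^{m-s\ell}$, and $|\dot u|\le|u|+K$. So $u=e^m+O(\eps)$ on it, uniformly in $(s,K)\in Q$. Since $4/3<e^m<15/11$, we get $a<u<K$ on this interval when $\eps$ is small.

\emph{4. The return to $a$.} From time $\sigma+t_2$ on, we have $\dot u=u-K$ for as long as $u$ stays above $a$. So $K-u$ grows exponentially, and there is $\omega>\sigma+t_2$ with
\[
u>a\ \text{ on }(t_2,\omega),\qquad u(\omega)=a,\qquad \dot u(\omega)=a-K.
\]
Then $-u(\cdot+\omega)$ is another solution satisfying \eqref{init}, and therefore $u(t+\omega)=-u(t)$ for $t\ge0$. Redefine $u$ for $t<0$ by this identity. The result is a periodic solution on $\R$ that satisfies (i) and (ii). In $[0,2\omega)$ it equals $-a$ only at $0$ and at $\omega+t_2$, with slopes of opposite signs. So its minimal period is $2\omega$.

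\emph{5. The value of $\omega$.} Within $[0,\omega-\sigma]$, the solution lies in a ramp exactly on $(0,\ell)\cup(t_1,t_2)$. Integrate \eqref{v} over $[\sigma,\omega]$, using $v(\sigma)=1$, $v(\omega)=-e^{-\omega}$ and the values of $v$ from Steps 1 and 2:
\[
1+e^{-\omega}=\frac{\beta}{\ell}\left(\int_0^{\ell}v+\int_{t_1}^{t_2}v\right)
=\beta\Bigl(1+\rho+\bigl(1-\tfrac{\beta}{2}\bigr)+(1-\beta)s\Bigr).
\]
Multiplication by $e^{\sigma}$ gives (iii).
\end{proof}

\begin{cor}\label{solutions}
Fix a small $\eps>0$. For each zero $(s,K)\in Q$ of $\Phi(\cdot,\cdot,\eps)$, the function $p^{s,K}(t)=u^{s,K}(-t)$ is a large-amplitude periodic solution of \eqref{Eq}. Its initial segment is continuous in $(s,K)$. For a given $K$, different zeros $s$ give different orbits.
\end{cor}

\begin{proof}
The minimal period of $p^{s,K}$ is $2\omega=1+\sigma$, so it solves \eqref{Eq}. It takes the values $\pm a$ and thus has large amplitude. By \eqref{sigmas}, different values of $s$ give different minimal periods. The initial segment is the reflection of $u^{s,K}|_{[0,1]}$. This is the solution of \eqref{Rev} with the constant initial function $-a$, which depends continuously on $\sigma$ and $K$.
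\end{proof}

\section{The fold in the zero set of $\Phi$}

\begin{prop}\label{fold}
For each small enough $\eps>0$ there are a point $(s^*,K^*)\in Q$, an open interval $I\ni s^*$ and $\delta_1>0$ such that $\Phi(\cdot,K,\eps)$ has
\begin{itemize}
\item no zero in $I$ if $K^*-\delta_1<K<K^*$,
\item only the zero $s^*$ in $I$ if $K=K^*$,
\item exactly two zeros in $I$ if $K^*<K<K^*+\delta_1$, and both tend to $s^*$ as $K\to K^*$.
\end{itemize}
Moreover, $K^*\to K_0$ as $\eps\to0^+$.
\end{prop}

\begin{proof}
By \eqref{def} and \eqref{sigmas}, $\partial_s\rho=\beta-1$ and $\partial_s\beta=-\beta\,\partial_s\sigma$. Therefore
\begin{equation}
\partial_s\Phi=\Psi\,\partial_s\sigma,\qquad\text{where}\quad
\Psi=\lambda\beta\bigl(s+\tfrac12\bigr)-e^{\sigma}-\tfrac12e^{(\sigma-1)/2}.\label{Psi}
\end{equation}
We first solve the system $\Phi=\Psi=0$ at $\eps=0$.

Both terms subtracted from $1$ in $g$ have negative derivatives, so $g'>0$. Since $8/3<e<30/11$,
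\[
\frac{113}{165}<\frac1{\sqrt2}<\sqrt{\frac{15}{11e}}\qquad\text{and}\qquad
\frac{17}{24}>\frac1{\sqrt2}>\sqrt{\frac{4}{3e}},
\]
which shows that $g(6.5)<0<g(7)$. Hence $g$ has exactly one zero $K_0$ in $(6.5,7)$. On this interval, squaring turns $g(K)=0$ into the equivalent equation \eqref{K0}.

By \eqref{values}, $\Psi(s,K_0,0)$ is an affine function of $s$ with slope $\lambda\beta>0$. Its zero $s_0$ satisfies
\[
s_0+\frac12=\Bigl(1+\frac1{K_0}\Bigr)^2\left(1+\frac12\sqrt{\frac{K_0-1}{e(K_0+1)}}\right).
\]
The first factor is less than $(15/13)^2<4/3$, and the square root is less than $\sqrt{9/32}<0.55$. So $1<s_0+\frac12<1.7$, and $(s_0,K_0)\in Q$.

At $(s_0,K_0,0)$ we have
\[
\partial_s\Phi=0,\qquad \partial_K\Phi=g'(K_0)>0,\qquad \partial_s\Psi>0,
\]
so the Jacobian of $(\Phi,\Psi)$ with respect to $(s,K)$ is invertible. For small $\eps$, the implicit function theorem gives a solution $(s^*,K^*)\in Q$ of $\Phi=\Psi=0$ that tends to $(s_0,K_0)$ as $\eps\to0$. For small $\eps>0$, continuity, \eqref{sigmas} and \eqref{Psi} show that at this point
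\[
\Phi=\partial_s\Phi=0,\qquad \partial_K\Phi>0,\qquad \partial_s^2\Phi=\partial_s\Psi\,\partial_s\sigma<0.
\]
Near $(s^*,K^*)$, the zero set of $\Phi(\cdot,\cdot,\eps)$ is therefore a graph $K=k(s)$ with $k'(s^*)=0$ and $k''(s^*)=-\partial_s^2\Phi/\partial_K\Phi>0$. The three assertions follow.
\end{proof}

\section{Every nearby periodic solution comes from a zero of $\Phi$}

Fix a small $\eps>0$, and set $p=p^{s^*,K^*}$ and $\sigma^*=\sigma(s^*,K^*,\eps)$. To apply Proposition \ref{reverse} to a periodic solution that passes near $p_0$, we must know that it has a period near $1+\sigma^*$. We have to exclude that it leaves the orbit of $p$ and closes up only after a long excursion.

For this we show that $(x(t),x(t-1))$ traces a simple closed curve. For strictly monotone feedback this is a theorem of Mallet-Paret and Sell \cite{MPS}, and the consequence we need could also be drawn from \cite[Proposition 5.1]{KV}. We give a direct proof. It follows sign changes back by one delay, which is the idea behind the discrete Lyapunov functional used in \cite{MPS}.

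\begin{lem}\label{humps}
Let $L>0$, and let $z\not\equiv0$ be a periodic $C^1$ function with
\[
\dot z(t)=-z(t)+b(t)z(t-1),\qquad 0\le b(t)\le L,\qquad t\in\R.
\]
Then $(z(t),z(t-1))\neq(0,0)$ for all $t$.
\end{lem}

\begin{proof}
We may assume that $z$ has zeros. Call the components of $\{t:z(t)\ne0\}$ \emph{humps}, and identify humps that differ by a period. A hump $H$ has \emph{height} $h(H)=\max_H|z|$, and it is \emph{long} if its length $|H|$ is at least $1/L$. There are finitely many long humps. By uniform continuity, only finitely many humps are higher than a given positive number.

Take a hump $H$, say with $z>0$ on $H$; the other sign is symmetric. Split $H$ at a maximum point of $z$. On each part, apply the mean value theorem to $e^tz(t)$, whose derivative is $e^tb(t)z(t-1)$. This gives $\xi<\xi'$ in $H$ with
\[
h(H)\le L\,|H|\,z(\xi-1)\qquad\text{and}\qquad z(\xi'-1)<0.
\]
Fix such a choice for each hump, and let $A(H)$ be the hump containing $\xi-1$. Then

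(a) $h(A(H))>h(H)$ unless $H$ is long;

(b) if $r$ is the right end point of $A(H)$, then $r+1\in(\xi,\xi')\subset H$.

\noindent By (b), the map $A$ is injective. Heights of humps cannot increase strictly forever, so by (a) every forward orbit of $A$ visits the finite set of long humps infinitely often. By injectivity, the orbit is a cycle through a long hump. Hence there are finitely many humps, and $A$ permutes them. Now (b) shows that $z(r+1)\neq0$ for the right end point $r$ of every hump.

Suppose that $z(t-1)=0$, and let $r\le t-1$ be the right end point of the last hump before $t-1$. Then $z=0$ on $[r,t-1]$, so $\dot z=-z$ on $[r+1,t]$. Since $z(r+1)\ne0$, we get $z(t)\ne0$.
\end{proof}

\begin{cor}\label{period}
Let $x$ be a periodic solution of \eqref{Eq}. If $x=-a$ and $\dot x<0$ at two times $t'<t''$, then $t''-t'$ is a period of $x$.
\end{cor}

\begin{proof}
Let $\Gamma(t)=(x(t),x(t-1))$. Since $f_K$ is nondecreasing and Lipschitz, every difference $z=x(\cdot+\theta)-x$ satisfies an equation as in Lemma \ref{humps}, with $L=K/\eps$. So $\Gamma(t+\theta)=\Gamma(t)$ for some $t$ only if $\theta$ is a period. Thus $\Gamma$, taken over one minimal period, is a Jordan curve.

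We have $x(t)=-a$ and $\dot x(t)<0$ exactly when $\Gamma(t)$ lies on the vertical half-line $\Sigma=\{(-a,y):f_K(y)<-a\}$. Hence $\Gamma$ always crosses $\Sigma$ transversally and from right to left. Move a point up along $\Sigma$ from far below. The winding number of $\Gamma$ about this point starts at $0$ and changes by one at each crossing, always in the same direction. The winding numbers of a Jordan curve are at most $1$ in absolute value, so there is only one crossing point. Therefore $\Gamma(t')=\Gamma(t'')$.
\end{proof}

\begin{prop}\label{unique}
Let $I$ be the interval from Proposition \ref{fold}. There are an open neighborhood $B$ of $p_0$ and $\delta_2>0$ with the following property. If $|K-K^*|<\delta_2$ and $x$ is a periodic solution of \eqref{Eq} with $x_0\in B$, then $x$ is a time translate of $p^{s,K}$ for some zero $s\in I$ of $\Phi(\cdot,K,\eps)$.
\end{prop}

\begin{proof}
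Let $T=1+\sigma^*$, the period of $p$. By Proposition \ref{reverse}(i), we have $p(0)=-a$, $\dot p(0)<0$, and $p<-a$ on $(0,\sigma^*+\eta]$ for some $\eta\in(0,1)$. Below, all limits are taken as $(x_0,K)\to(p_0,K^*)$, and all assertions hold for $(x_0,K)$ close enough to $(p_0,K^*)$.

By continuous dependence and \eqref{Eq}, $x\to p$ in $C^1([0,3T])$. So there are times $t'\to T$ and $t''\to2T$ at which $x=-a$ and $\dot x<0$. In addition,
\begin{equation}
x\le-a\quad\text{on }[t',T+\sigma^*+\eta].\label{below}
\end{equation}
Indeed, $\dot x<0$ on a fixed neighborhood of $T$, and $p+a$ is negative and bounded away from zero on the rest of this interval.

By Corollary \ref{period}, $t''-t'$ is a period of $x$. Write it as $1+\sigma$, so that $\sigma\to\sigma^*$. By \eqref{sigmas} and the implicit function theorem, $\sigma=\sigma(s,K,\eps)$ with $s\to s^*$; in particular, $s\in I$. The function $w(t)=x(t'-t)$ solves \eqref{Rev}, and it satisfies \eqref{init} by \eqref{below}. Proposition \ref{reverse}(ii) gives $w=u^{s,K}$ on $[0,\infty)$, and hence on $\R$, as both functions are periodic.

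It follows that $(1+\sigma)/(2\omega)$ is an integer, where $2\omega$ is the minimal period of $u^{s,K}$. By Proposition \ref{reverse}(iii), this integer tends to $1$, so it equals $1$. Thus $\Phi(s,K,\eps)=0$ and $x(t)=p^{s,K}(t-t')$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

Take $K^*$, $I$ and $\delta_1$ from Proposition \ref{fold}, let $p=p^{s^*,K^*}$, and take $B$ and $\delta_2$ from Proposition \ref{unique}. As $K$ decreases to $K^*$, the two zeros of $\Phi(\cdot,K,\eps)$ in $I$ tend to $s^*$. By Corollary \ref{solutions}, we can therefore choose a positive $\delta<\min\{\delta_1,\delta_2\}$ such that both corresponding solutions have their initial segments in $B$ whenever $K^*<K<K^*+\delta$.

Let $|K-K^*|<\delta$. If a periodic orbit meets $B$, then after a time shift Proposition \ref{unique} applies to it. Together with Corollary \ref{solutions} and the choice of $\delta$, this shows that the periodic orbits meeting $B$ correspond one-to-one to the zeros of $\Phi(\cdot,K,\eps)$ in $I$, and that all of them have large amplitude. Statements (i)--(iii) now follow from Proposition \ref{fold}. \qed

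\end{document}
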